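\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{\operatorname{eq}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Equilibrium Numbers in Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic polymatrix game has at most one Nash equilibrium for
each choice of supports. With $k$ players and $n$ strategies per
player, it therefore has fewer than $2^{kn}$ equilibria. For two
players this bound is too large by an exponential factor, and the
true growth rate is a long-standing open problem. We determine
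the maximal number of equilibria asymptotically for every fixed
$k\ge8$. It is $(1-o(1))\,2^{kn}$, so a single game can have an
equilibrium on almost every support. For seven players we
determine the maximum up to a polynomial factor. The proof shows
that limits of polymatrix games can split into independent
one-player problems, which we build from non-backtracking
matrices of graphs. In the other direction, the Upper Bound
Theorem for polytopes implies that three players can use at most
half of all supports. For three to six players we give lower
bounds, but the growth rate remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

In a polymatrix game, every two players play a bimatrix game
against each other. Each player uses the same strategy in all
these games and receives the sum of the payoffs. Like every
finite game, it has a Nash equilibrium in mixed strategies
\citep{Nash}.

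We ask how many equilibria such a game can have. The question
concerns generic payoffs, because ties can produce a continuum of
equilibria.

For two players, the question goes back to \citet{QS}. An
$n\times n$ game has about $4^n$ pairs of supports, each of which
carries at most one equilibrium. Far fewer of them can be used in
the same game. There are at most about $2.598^n$ equilibria
\citep{Keiding}, and the games of \citet{vS} have about
$2.414^n$. To our knowledge, the exponential growth rate in $n$
has not been determined for any fixed number $k\ge2$ of players,
either for polymatrix games or for general games.

This paper determines it for polymatrix games with seven or more
players. Throughout, player $a$ has $n_a$ strategies, and
$N=n_1+\cdots+n_k$. The maximal number of equilibria of a
nondegenerate polymatrix game of this format is denoted by
$\eq(n_1,\ldots,n_k)$, and by $\eq_k(n)$ if all $n_a$ equal~$n$.

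\subsection{Our results and methods}

Counting supports gives $\eq_k(n)<2^{kn}$. We show that
\[
\eq_k(n)=(1-o(1))\,2^{kn}\quad\text{for every fixed }k\ge8,
\qquad
\eq_7(n)\ge 2^{7n}/n^{14}\quad\text{for }n\ge7.
\]
The best lower bound that we could derive from published results
lets disjoint pairs of players play the games of \citet{vS}. For
even $k$ this gives about $1.554^{kn}$ equilibria.

Section~\ref{s-upper} explains why few players cannot do as well.
Different equilibria lie on different faces of the
\emph{best-response polytope} of a player. If this player owns a
fixed fraction of more than $1/3$ of all strategies, then the
polytope has exponentially fewer than $2^N$ faces. Three players
of equal size are the borderline case, where we obtain
$\eq_3(n)<8^n/2$.

Section~\ref{s-constr} contains our construction. It would be
easy to use all supports if the payoff of a strategy could depend
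on the probabilities of the same player's strategies. A game
forbids this, which means that its payoff matrix has zero blocks
on the diagonal. We show that the \emph{inverse} of the payoff
matrix can nevertheless approach any block diagonal matrix whose
blocks have sufficiently large kernels. In the limit, the
equilibrium conditions split into one problem per player. Each of
these problems is given by a nonnegative matrix $B$ that has the
eigenvalue~1 with high multiplicity, and it has a solution for
every principal submatrix of $B$ with spectral radius below~1. A
simple choice of $B$ already gives $\eq_3(n)=\Omega(1.732^{3n})$.

In Section~\ref{s-nb} we take for $B$ the \emph{non-backtracking
matrix} of a random cubic graph. Its eigenvalue~1 accounts for
one sixth of the dimension, because every cycle of the graph
gives an eigenvector. At the same time, a random half of the
directed edges has a non-negligible chance of containing no
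directed cycle, and then the submatrix is nilpotent. This yields
the results above, for all formats where no player owns more than
$1/7$, respectively $1/7-\eps$, of the strategies.

We do not determine the growth rate for $k\le6$; see
Subsection~\ref{s-discuss}.

\subsection{Relevance for equilibrium computation}

All equilibria of a nondegenerate polymatrix game can be found by
\emph{support enumeration}, which solves one linear system for
each of fewer than $2^N$ supports. For two players it is
exponentially faster to enumerate polytope vertices \citep{ARSvS}.
\citet{ABH} gave an enumeration algorithm for polymatrix games.

Our results rule out such a speed-up for seven or more players.
The output alone can have $2^N/N^{O(1)}$ entries, for payoffs with
polynomially many digits (see Subsection~\ref{s-discuss}). Hence
support enumeration is optimal in the worst case, up to a
polynomial factor.

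\subsection{Related work}

Polymatrix games were introduced by \citet{Jan}. Their equilibria
are the solutions of a linear complementarity problem
\citep{Howson,Eaves}.

\citet{QS} conjectured that $\eq_2(n)=2^n-1$. This holds for
$n\le5$ \citep{Keiding,MP,ITvS} and fails for larger $n$
\citep{vS}. Bounding equilibrium numbers with the Upper Bound
Theorem is due to \citet{Keiding}. Section~\ref{s-upper} applies
his argument to faces instead of vertices.

General games with three or more players can have many equilibria
with the same support. \citet{MM} found the maximal number of
totally mixed equilibria. \citet{Datta} and \citet{HWW} count the
corresponding complex solutions for games on networks.
\citet{Vidunas} obtained an upper bound for all equilibria by
summing over supports; our support bound is its analogue for
polymatrix games. Games with two strategies per player have been
studied by \citet{HV} and \citet{KKV}.

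The eigenvalue~1 of the non-backtracking matrix is well known from
the theory of zeta functions of graphs \citep{Hashimoto,Bass}.
That nonnegative matrices of small spectral radius give linear
systems with positive solutions is the basic fact about Leontief
systems; see \citet{Veinott}.

\section{Background}

Subsection~\ref{s-games} defines the games and the equilibria
that we count. Subsection~\ref{s-poly} describes the polytopes,
which are needed only for the upper bounds.

\subsection{Polymatrix games and regular equilibria}
\label{s-games}

Let $k\ge2$. The strategy sets $V_1,\ldots,V_k$ are disjoint,
with $|V_a|=n_a$, and $V$ is their union. We write $x_S$ and
$A_{ST}$ for subvectors and submatrices. Inequalities between
vectors are meant componentwise, and $\0$ and $\1$ are the
vectors of zeros and ones. The \emph{nullity} of a matrix is the
dimension of its kernel. Let $E$ be the $N\times k$ matrix whose
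column $a$ is the indicator vector of~$V_a$.

Call a $V\times V$ matrix $A$ \emph{hollow} if $A_{V_aV_a}=0$ for
all~$a$. A \emph{polymatrix game} is given by a hollow
matrix~$A$. If the players choose $s_1,\ldots,s_k$, then player
$a$ receives $\sum_{b\ne a}A_{s_as_b}$. A mixed strategy profile
is a vector $x\ge\0$ in $\reals^V$ with $E\T x=\1$, and strategy
$j$ then has the expected payoff $(Ax)_j$. Let $S$ be the support
of~$x$, and let $T=V\setminus S$. Then $x$ is a Nash equilibrium
if and only if there are $v\in\reals^k$ and $w\ge\0$ with
\begin{equation}
\label{supp}
w=Ev-Ax,\qquad E\T x=\1,\qquad x_T=\0,\qquad w_S=\0.
\end{equation}
Here $v_a$ is the payoff of player~$a$.

For given $S$, we view (\ref{supp}) as $N+k$ linear equations in
the $N+k$ unknowns $x_S,w_T,v$. An equilibrium is \emph{regular}
if this system is nonsingular and $w_T>\0$. It is then isolated,
and it is the only equilibrium with support~$S$. A game is
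\emph{nondegenerate} if all its equilibria are regular. Hence
\begin{equation}
\label{trivial}
\eq(n_1,\ldots,n_k)\le\prod_{a=1}^k(2^{n_a}-1)<2^N.
\end{equation}

For any $q\in\reals^V$ we may replace $Ax$ by $Ax+q$ in
(\ref{supp}) and still have a polymatrix game. To see this, choose
for each strategy $j$ a player $b$ with $j\notin V_b$, and add
$q_j$ to the entries $A_{ji}$ for all $i\in V_b$. We call $q$ a
\emph{bonus}.

\begin{lemma}
\label{l-generic}
Every polymatrix game becomes nondegenerate by adding any bonus
outside a finite union of hyperplanes. Consequently, no game has
more than $\eq(n_1,\ldots,n_k)$ regular equilibria.
\end{lemma}

\begin{proof}
Fix a set $S$ that meets every $V_a$. With bonus $q$, the
unknowns $x_S$ and $v$ satisfy the square system
$(Ev-Ax)_S=q_S$, $E\T x=\1$. Suppose it is singular. Its last $k$
rows are independent, so any linear dependence of the rows
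involves one of the others. Hence the system is solvable only for
$q$ in a hyperplane. Suppose it is nonsingular. Then $x$ and $v$
are affine functions of $q_S$. For $j\in T$, the slack
$w_j=(Ev-Ax)_j-q_j$ therefore vanishes only for $q$ in a
hyperplane. This proves the first claim. The second follows
because regular equilibria persist, with their supports, under a
small bonus.
\end{proof}

\subsection{Best-response polytopes and the Upper Bound Theorem}
\label{s-poly}

Adding a constant to all entries of $A$ outside the diagonal
blocks only shifts~$v$, so assume that these entries are positive.
Fix a player $a$, let $W=V\setminus V_a$, and let
\[
P_a=\{\,y\in\reals^W\mid y\ge\0,\ \ A_{V_aW}\,y\le\1,\ \
\1\T y_{V_b}\text{ is the same for all }b\ne a\,\}.
\]
This is a polytope of dimension $d=N-n_a-k+2$ with at most $N$
facets.

A regular equilibrium with support $S$ gives the point
$y=x_W/v_a$ of~$P_a$. The inequality for $j\in W$ is tight at $y$
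if and only if $j\notin S$, and the inequality for $j\in V_a$ is
tight if and only if $j\in S$. So the face that has $y$ in its
relative interior determines~$S$. The number of regular equilibria
is therefore at most the number of nonempty faces of~$P_a$.

\begin{theorem}[Upper Bound Theorem, \citealp{McMullen}]
\label{UBT}
A polytope of dimension $d$ with at most $N$ facets has at most
$\sum_{i=0}^d\binom ij h_i$ faces of dimension~$j$, where
\[
h_i=h_{d-i}=\binom{N-d-1+i}{i}\qquad\text{for }0\le i\le d/2.
\]
\end{theorem}

Summing over $j$ shows that there are at most
$\sum_{i=0}^d 2^ih_i$ nonempty faces.

\section{Games with two or three players}
\label{s-upper}

With two or three players, someone owns at least a third of all
strategies. This alone limits the number of equilibria, for any
number of players.

\begin{theorem}
\label{t-upper}
\textup{(a)} If $3n_a\ge N$ for some player $a$, then
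\[
\eq(n_1,\ldots,n_k)\le
2^{N+1}\exp\Bigl(-\frac{(3n_a-N)^2}{8N}\Bigr).
\]
\textup{(b)} For all $n$, we have $\eq_3(n)<8^n/2$.
\end{theorem}

\begin{proof}
Let $d$ be the dimension of $P_a$, and let $s=N-d=n_a+k-2$ and
$\ell=\lfloor d/2\rfloor$. By Subsection~\ref{s-poly},
\begin{equation}
\label{faces}
\eq(n_1,\ldots,n_k)\le
\sum_{i=0}^{\ell}2^ih_i+\sum_{i=0}^{\ell}2^{d-i}h_i\,.
\end{equation}
A fair coin shows its $s$th head at toss $s+i$ with probability
$\binom{s-1+i}{i}2^{-s-i}=2^{-N}2^{d-i}h_i$. Hence the second sum
in (\ref{faces}) equals $2^N\Pr(X\ge s)$, where $X$ is the number
of heads in $s+\ell$ tosses.

(a) We have $s-\ell\ge n_a-(N-n_a)/2=(3n_a-N)/2\ge0$ and
$s+\ell\le N$. The inequality of \citet{Hoeffding} gives
\[
\Pr(X\ge s)\le\exp\Bigl(-\frac{(s-\ell)^2}{2(s+\ell)}\Bigr)
\le\exp\Bigl(-\frac{(3n_a-N)^2}{8N}\Bigr).
\]
The first sum in (\ref{faces}) is at most the second, which
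proves~(a).

(b) Here $d=2n-1$, $s=n+1$, and $\ell=n-1$. By symmetry,
$\Pr(X\ge n+1)=\frac12\bigl(1-4^{-n}\binom{2n}n\bigr)$, so the
second sum is $8^n/2-2^{n-1}\binom{2n}n$. The first sum is less
than $2^nh_\ell=2^n\binom{2n-1}{n-1}=2^{n-1}\binom{2n}n$.
\end{proof}

For two players, regular equilibria give vertices of $P_a$, and
the bound of \citet{Keiding} is stronger than~(a).

\section{Games from nonnegative matrices}
\label{s-constr}

In Subsection~\ref{s-hollow} we find the block diagonal limits of
inverses of payoff matrices. In Subsection~\ref{s-transient} we
turn them into games, and Subsection~\ref{s-small} gives a first
application.

\subsection{Matrices with hollow inverses}
\label{s-hollow}

We begin with three players who have two strategies each. List
the three first strategies before the three second ones, and let
$\Pi$ be a $3\times3$ cyclic permutation matrix. Then
\[
\begin{pmatrix}
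0&-\eps^{-1}\Pi\T\\ \eps^{-1}\Pi\T&\eps^{-2}\Pi
\end{pmatrix}^{-1}
=
\begin{pmatrix} I&\eps\Pi\\ -\eps\Pi&0\end{pmatrix}.
\]
The matrix that is inverted is hollow. As $\eps\to0$, its inverse
tends to a diagonal matrix, in which the players do not interact
at all. The next lemma says exactly when this can happen.

\begin{lemma}
\label{l-hollow}
Let $K$ be a block diagonal $V\times V$ matrix whose block
$K_{V_aV_a}$ has nullity~$m_a$. Then $K$ is a limit of inverses of
hollow matrices if and only if
\begin{equation}
\label{cond}
\sum_{b\ne a}m_b\ge n_a\qquad\text{for every player }a.
\end{equation}
\end{lemma}

\begin{proof}
Necessity, which we do not use later, is a case of the nullity
theorem \citep{FM}. Let $M$ be hollow and invertible, and let
$W=V\setminus V_a$. Then $M_{WV_a}$ has rank $n_a$, and
$(M^{-1})_{WW}M_{WV_a}=0$. So $(M^{-1})_{WW}$ has nullity at
least~$n_a$. This property is preserved under limits, and for
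$K_{WW}$ it is (\ref{cond}).

Conversely, assume (\ref{cond}). Write $K=XDY$, where $X$ and $Y$
are invertible and block diagonal, and $D$ is diagonal with
entries 0 and~1. If $M$ is hollow, then so is $Y^{-1}MX^{-1}$,
whose inverse is $XM^{-1}Y$. We may therefore assume that $K=D$.
Let $Z_a$ and $O_a$ be the positions in $V_a$ of the diagonal
zeros and ones, and let $Z$ and $O$ be their unions. Then
$|Z_a|=m_a$. Let $m=|Z|$.

By (\ref{cond}), $m_a\le n_a\le m-m_a$, so $m_a\le m/2$ for
all~$a$. Place $Z$ around a circle so that each $Z_a$ is
consecutive, and let $\pi$ be the rotation by $\max_b m_b$ places.
This number lies between $m_a$ and $m-m_a$, so $\pi(Z_a)$ is
disjoint from~$Z_a$. Hence exactly $m-2m_a$ elements $z\in Z$
satisfy both $z\notin Z_a$ and $\pi(z)\notin Z_a$. By
(\ref{cond}), $m-2m_a\ge n_a-m_a=|O_a|$. So there is a map
$g\colon O\to Z$ that is injective on each $O_a$ and satisfies
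\begin{equation}
\label{avoid}
g(j)\notin Z_a\quad\text{and}\quad\pi(g(j))\notin Z_a
\qquad\text{for all }j\in O_a.
\end{equation}
Different players may use the same values of~$g$.

Let $\Pi$ be the $Z\times Z$ matrix with ones in the positions
$(z,\pi(z))$, and let $G$ be the $Z\times O$ matrix with ones in
the positions $(g(j),j)$. All other entries are zero. With $O$
listed before~$Z$, let
\[
M_\eps=
\begin{pmatrix}
I-G\T G&-\eps^{-1}G\T\Pi\\ \eps^{-1}G&\eps^{-2}\Pi
\end{pmatrix},
\qquad
K_\eps=
\begin{pmatrix}
I&\eps\,G\T\\ -\eps\,\Pi\T G&\eps^2\,\Pi\T(I-GG\T)
\end{pmatrix}.
\]
Multiplying out with $\Pi\Pi\T=I$ gives $M_\eps K_\eps=I$, and
$K_\eps\to K$ as $\eps\to0$.

It remains to check that $M_\eps$ is hollow. The entry $(i,j)$ of
$G\T G$ is 1 if $g(i)=g(j)$ and 0 otherwise. As $g$ is injective
on $O_a$, the matrix $I-G\T G$ vanishes on $O_a\times O_a$. The
nonzero entries of $G$ and $G\T\Pi$ are in the positions
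$(g(j),j)$ and $(j,\pi(g(j)))$. By (\ref{avoid}), each of these
pairs belongs to two different players. The same holds for the
nonzero entries of~$\Pi$.
\end{proof}

\subsection{Transient sets give equilibria}
\label{s-transient}

Let $B$ be a nonnegative square matrix. Call a set $T$ of its
indices \emph{transient} if $T$ is empty or $B_{TT}$ has spectral
radius less than~1. Let $t(B)$ be the number of transient sets,
and let $m(B)$ be the nullity of $I-B$.

\begin{theorem}
\label{t-constr}
For each player $a$, let $B_a$ be a nonnegative square matrix of
order $n_a-r_a$, where $r_a\ge1$. If
$\sum_{b\ne a}m(B_b)\ge n_a$ for all~$a$, then
\[
\eq(n_1,\ldots,n_k)\ge\prod_{a=1}^k(2^{r_a}-1)\,t(B_a).
\]
\end{theorem}

\begin{proof}
Split $V_a$ into a set $R_a$ of size $r_a$ and the index set
$U_a$ of~$B_a$. Call $S\subseteq V$, with complement $T$,
\emph{good} if for every $a$ the set $S\cap R_a$ is nonempty and
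$T\cap U_a$ is transient for~$B_a$. The product in the theorem
counts the good sets. By Lemma~\ref{l-generic}, it suffices to
find a game in which every good set is the support of a regular
equilibrium.

Let $K$ be block diagonal, with the block $I$ on each $R_a$ and
the block $I-B_a$ on each~$U_a$. Let $\Lambda$ be the diagonal
matrix with entries 1 on the sets $R_a$ and 0 on the sets~$U_a$,
and let $p$ be the indicator vector of $U_1\cup\cdots\cup U_k$.
For a good set $S$, consider the square system
\begin{equation}
\label{limit}
x+K(w-\Lambda Ev)=p,\qquad E\T\Lambda x=\1,\qquad
x_T=\0,\qquad w_S=\0
\end{equation}
in the unknowns $x_S,w_T,v$. It splits into one system for each
of the sets $R_a$ and~$U_a$.

On $R_a$, the equations are $x_j+w_j=v_a$ for $j\in R_a$, and
$\sum_{j\in R_a}x_j=1$. In their unique solution, $v_a$ and all
unknown $x_j$ and $w_j$ are equal to $1/|S\cap R_a|$.

On $U_a$, write $B=B_a$, $S'=S\cap U_a$, and $T'=T\cap U_a$. The
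equations are
\[
(I-B_{T'T'})\,w_{T'}=\1,\qquad x_{S'}=\1+B_{S'T'}\,w_{T'}.
\]
As $T'$ is transient, they have a unique solution, with
$w_{T'}=\sum_{i\ge0}(B_{T'T'})^i\,\1\ge\1$ and hence
$x_{S'}\ge\1$.

Thus, for every good $S$, the system (\ref{limit}) is nonsingular
and its solution has $x_S>\0$ and $w_T>\0$. There are finitely
many good sets, so this remains true for all of them after a
sufficiently small change of $K$ and~$\Lambda$. We change
$\Lambda$ to a diagonal matrix with positive diagonal. By
Lemma~\ref{l-hollow}, we can change $K$ to $M^{-1}$ with $M$
hollow. The first equation in (\ref{limit}) then reads
$w=\Lambda Ev-Mx+Mp$. Let
\[
x'=\Lambda x,\qquad w'=\Lambda^{-1}w,\qquad
A=\Lambda^{-1}M\Lambda^{-1},\qquad q=-\Lambda^{-1}Mp.
\]
The matrix $A$ is hollow, and (\ref{limit}) is equivalent to
\[
w'=Ev-(Ax'+q),\qquad E\T x'=\1,\qquad x'_T=\0,\qquad w'_S=\0.
\]
This is the system (\ref{supp}) for the game $A$ with bonus~$q$.
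For every good $S$ it is nonsingular, with $x'_S>\0$ and
$w'_T>\0$. So $x'$ is a regular equilibrium with support~$S$.
\end{proof}

\subsection{Games with three to six players}
\label{s-small}

The simplest way to obtain the eigenvalue~1 many times is to use
many small stochastic blocks.

\begin{corollary}
\label{c-small}
Let $k\ge3$, $n\ge3$, and $c=\lfloor(n-3)/(k-1)\rfloor$. Then
$\eq_k(n)\ge(2^{k-1}-1)^{kc}$.
\end{corollary}

\begin{proof}
Let $B$ be block diagonal, with $c$ blocks of order $k-1$ whose
entries all equal $1/(k-1)$, and two blocks $(1)$ of order one.
Its order is $n-r$ with $1\le r\le k-1$. We have $m(B)=c+2$, and
$(k-1)(c+2)\ge(k-1)c+2+r=n$. A set is transient if and only if it
contains no entire block, so $t(B)=(2^{k-1}-1)^c$. Apply
Theorem~\ref{t-constr} with $B_a=B$ for all~$a$.
\end{proof}

Hence $\eq_k(n)=\Omega(\beta^{kn})$ for
$\beta=(2^{k-1}-1)^{1/(k-1)}$, with the following values (rounded
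down):
\[
\begin{array}{c|cccc}
k&3&4&5&6\\ \hline
\beta&1.732&1.912&1.967&1.987
\end{array}
\]
This construction stays below $\beta=2$ for every $k$, because a
random set contains each block with constant probability. To avoid
this loss, we need many eigenvectors for the eigenvalue~1 but
almost none with small support.

\section{Non-backtracking matrices and games}
\label{s-nb}

The cycles of a random cubic graph provide such eigenvectors.
They span a space of linear dimension, and very few of them are
short.

\subsection{Cycles and transient sets}

Graphs may have loops and parallel edges. Every edge, including a
loop, gives two opposite \emph{arcs} $e$ and~$\bar e$. A
\emph{directed cycle} of length $\ell\ge1$ is a cyclic sequence of
$\ell$ arcs, with distinct tails and from distinct edges, in which
the head of each arc is the tail of the next. For a graph $H$, let
\[
\Phi(H)=\sum_{C}2^{-|C|},
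\]
where $C$ ranges over the directed cycles. The
\emph{non-backtracking matrix} $B$ of $H$ is indexed by the arcs.
Its entry $B_{ef}$ is 1 if the head of $e$ is the tail of $f$ and
$f\ne\bar e$, and 0 otherwise. Part~(a) of the next lemma is
known; see \citet[Prop.~4.2]{CK}.

\begin{lemma}
\label{l-nb}
Let $B$ be the non-backtracking matrix of a graph $H$ with
$\nu\ge1$ vertices and $\eta$ edges. Then
\[
\textup{(a)}\quad m(B)\ge\eta-\nu+1,\qquad\qquad
\textup{(b)}\quad t(B)\ge 2^{2\eta}\,4^{-\Phi(H)}.
\]
\end{lemma}

\begin{proof}
(a) The vectors $\phi$ with $\phi_{\bar e}=-\phi_e$ for all arcs
$e$ form a space of dimension~$\eta$. Require in addition that,
for each vertex, the entries of $\phi$ on the arcs leaving it sum
to zero. These $\nu$ equations add up to the trivial equation, so
a space of dimension at least $\eta-\nu+1$ remains. For $\phi$ in
this space, $(B\phi)_e$ is the sum of $\phi$ over all arcs that
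leave the head of $e$, minus $\phi_{\bar e}$. This equals
$\phi_e$, so $B\phi=\phi$.

(b) We first show that a set $T$ of arcs with no directed cycle is
transient. Otherwise $B_{TT}$ is not nilpotent, so $T$ contains
arbitrarily long walks in which no arc is followed by its
opposite. A long walk repeats a vertex. Let $e_1,\ldots,e_\ell$ be
a shortest closed part of it. These arcs have distinct tails. If
$e_j=\bar e_i$ with $i<j$, then $e_j$ and $e_{i+1}$ have the same
tail, so $j=i+1$, which is excluded. Hence the arcs form a
directed cycle in~$T$, a contradiction.

Now let $T$ be a uniformly random set of arcs. For each directed
cycle $C$, the event $C\not\subseteq T$ is closed under taking
subsets of~$T$. By the inequality of \citet{Harris}, the
probability that all these events occur is at least the product of
their probabilities. Since $1-u\ge4^{-u}$ for $0\le u\le1/2$, this
product satisfies $\prod_C(1-2^{-|C|})\ge4^{-\Phi(H)}$.
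\end{proof}

We use the configuration model of \citet{Bollobas}. For even
$\nu\ge2$, give each of $\nu$ vertices three half-edges, and join
the $3\nu$ half-edges by a uniformly random perfect matching. Call
the result a \emph{random cubic graph}. The following count is
standard.

\begin{lemma}
\label{l-cycles}
For every $\ell\ge1$, the expected number of directed cycles of
length $\ell$ in a random cubic graph is at most
$\frac65\cdot2^\ell/\ell$.
\end{lemma}

\begin{proof}
We may assume $\ell\le\nu$. Choose a sequence of $\ell$ distinct
vertices, and at each of them an incoming and a different outgoing
half-edge, in 6 ways. These choices give a directed cycle if
$\ell$ specified disjoint pairs of half-edges are matched. This
has probability $\prod_{i=0}^{\ell-1}(3\nu-1-2i)^{-1}$. Each
directed cycle arises from $\ell$ such choices, so the expectation
is
\[
\frac1\ell\prod_{i=0}^{\ell-1}\frac{6(\nu-i)}{3\nu-1-2i}
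=\frac{2^\ell}\ell\prod_{i=0}^{\ell-1}\frac{3\nu-3i}{3\nu-1-2i}\,.
\]
In the last product, the factor for $i=0$ is at most $6/5$, and
all other factors are at most~1.
\end{proof}

\subsection{Games with seven players}

\begin{theorem}
\label{t-seven}
If $7\le n_a\le N/7$ for every player $a$, then
\[
\eq(n_1,\ldots,n_k)\ge\frac{2^N}{n_1^2\cdots n_k^2}\,.
\]
In particular, $2^{7n}/n^{14}\le\eq_7(n)<2^{7n}$ for all $n\ge7$.
\end{theorem}

\begin{proof}
Fix a player $a$, write $n=n_a$, and let $\nu$ be the largest even
number with $3\nu<n$. Then $\nu\ge2$ and $n\le3\nu+6$. By
Lemma~\ref{l-cycles}, some cubic graph $H$ with $\nu$ vertices has
\[
\Phi(H)\le\frac65\sum_{\ell=1}^{\nu}\frac1\ell
\le\frac65\,(1+\ln\nu).
\]
Let $B_a$ be its non-backtracking matrix, which has order $3\nu$,
and let $r_a=n-3\nu\ge1$. By Lemma~\ref{l-nb}(a),
$m(B_a)\ge\nu/2+1\ge n_a/6$. With this choice for all players,
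\[
\sum_{b\ne a}m(B_b)\ge\frac{N-n_a}6\ge n_a\,,
\]
so Theorem~\ref{t-constr} applies. Because $\frac65\ln4<\frac53$,
$\nu\le n/3$, and $n\ge7$,
\[
2\cdot4^{\Phi(H)}\le2\cdot4^{6/5}\,(n/3)^{5/3}<1.7\,n^{5/3}<n^2.
\]
By Lemma~\ref{l-nb}(b), player $a$ therefore contributes the
factor
\[
(2^{r_a}-1)\,t(B_a)\ge2^{r_a-1}\,2^{3\nu}\,4^{-\Phi(H)}
\ge2^n/n^2.\qedhere
\]
\end{proof}

\subsection{Almost all supports for eight or more players}

The polynomial loss in Theorem~\ref{t-seven} comes from the
harmonic sum in its proof. With eight players, condition
(\ref{cond}) holds with room to spare. We use this room to delete
a few edges, which makes $\Phi(H)$ tend to zero.

\begin{lemma}
\label{l-thin}
Let $0<\delta<1$, and let $\nu\ge2$ be even. There is a graph $H$
with $\nu$ vertices and $\eta$ edges such that
\[
\tfrac32\nu-\tfrac92\delta\nu-8\sqrt\nu\le\eta\le\tfrac32\nu
\qquad\text{and}\qquad
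\Phi(H)\le\frac4\delta\,\nu^{-\delta/2}.
\]
\end{lemma}

\begin{proof}
Let $L=\lfloor\frac12\log_2\nu\rfloor$. Take a random cubic graph
and delete each edge independently with probability~$\delta$. Then
delete one edge from each remaining directed cycle of length at
most~$L$, and call the result~$H$. By Lemma~\ref{l-cycles}, the
expected number of deleted edges is at most
\[
\tfrac32\delta\nu+\tfrac65\sum_{\ell=1}^{L}2^\ell
\le\tfrac32\delta\nu+\tfrac{12}5\sqrt\nu.
\]
A directed cycle of length $\ell$ survives the first step with
probability $(1-\delta)^\ell$. As $1-\delta\le2^{-\delta}$, the
expectation of $\Phi(H)$ is at most
\[
\frac65\sum_{\ell>L}(1-\delta)^\ell
=\frac6{5\delta}(1-\delta)^{L+1}
\le\frac6{5\delta}\,\nu^{-\delta/2}.
\]
By Markov's inequality, each of the two random variables exceeds
three times its bound with probability at most $1/3$. So for some
outcome neither does, and this outcome is the required graph.
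\end{proof}

\begin{theorem}
\label{t-main}
For every $0<\eps<1/7$ there is a constant $c$ with the following
property. If $n_a\le(1/7-\eps)N$ for every player~$a$, then
\[
\eq(n_1,\ldots,n_k)\ge
2^N\Bigl(1-c\sum_{a=1}^k n_a^{-\eps/4}\Bigr).
\]
In particular, $\eq_k(n)=(1-o(1))\,2^{kn}$ as $n\to\infty$, for
every fixed $k\ge8$.
\end{theorem}

\begin{proof}
By increasing $c$, we may assume that all $n_a$ are large in terms
of~$\eps$, since otherwise the bound is negative. Let
$\delta=\eps/2$. Fix a player $a$, write $n=n_a$, and let $\nu$ be
the largest even number with $3\nu\le(1-\delta)n$. Let $B_a$ be
the non-backtracking matrix of the graph $H$ from
Lemma~\ref{l-thin}, and let $r_a=n-2\eta\ge\delta n$.

We have $(1-\delta)n/3-2\le\nu\le n/3$. By Lemma~\ref{l-nb}(a),
\[
m(B_a)\ge\tfrac12\nu-\tfrac92\delta\nu-8\sqrt\nu
\ge\bigl(\tfrac16-\tfrac53\delta\bigr)n-1-5\sqrt n
\ge\bigl(\tfrac16-\eps\bigr)n
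\]
for large~$n$. With this choice for all players,
\[
\sum_{b\ne a}m(B_b)\ge\bigl(\tfrac16-\eps\bigr)\tfrac67N
\ge\bigl(\tfrac17-\eps\bigr)N\ge n_a\,,
\]
so Theorem~\ref{t-constr} applies. By Lemma~\ref{l-nb}(b) and the
inequality $4^{-u}\ge1-2u$ for $u\ge0$, player $a$ contributes the
factor
\[
(2^{r_a}-1)\,t(B_a)\ge2^n\,(1-2^{-\delta n})\,(1-2\Phi(H))
\ge2^n\,(1-c\,n^{-\eps/4})
\]
for a constant $c$ that depends only on~$\eps$. Multiplying these
factors proves the bound. For $k\ge8$ players of equal size, take
$\eps=1/56$ and compare with~(\ref{trivial}).
\end{proof}

\subsection{Discussion}
\label{s-discuss}

Our games have payoffs of very different sizes, but polynomially
many digits suffice to write them down. In Theorems~\ref{t-seven}
and~\ref{t-main}, the systems (\ref{limit}) have coefficients in
$\{0,1,-1\}$ before they are perturbed. By Cramer's rule, the
entries of their inverse matrices are at most $(N+k)!$ in absolute
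value, and the entries of $x_S$ and $w_T$ are at least
$1/(N+k)!$. Gaussian elimination gives rational matrices $X$ and
$Y$ of polynomial size in the proof of Lemma~\ref{l-hollow}. Hence
the parameter $\eps$ in that proof, and the change of $\Lambda$,
can be taken as $2^{-N^{O(1)}}$.

Two gaps remain. The first concerns the largest share of the
strategies that one player may own if there are to be
$2^{N-o(N)}$ equilibria. For a fixed number of players whose
strategy sets grow proportionally, a share of at most $1/7$ is
sufficient by Theorem~\ref{t-seven}, and a share of at most $1/3$
is necessary by Theorem~\ref{t-upper}. We do not know what happens
in between. In particular, we do not know whether
$\eq_k(n)=2^{kn-o(n)}$ for $k=3,4,5,6$. By Theorem~\ref{t-constr},
this would follow from nonnegative matrices $B$ of order $n-1$
with $m(B)\ge n/(k-1)$ and $t(B)=2^{n-o(n)}$.

The second gap is the classical case of two players. There the
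inverse of a hollow matrix is itself hollow, so
Lemma~\ref{l-hollow} yields only $K=0$, and our method does not
improve the known bounds.

\addcontentsline{toc}{section}{References}
\small
\begin{thebibliography}{99}

\bibitem[Audet et al.(2006)]{ABH}
Audet, C., S. Belhaiza, and P. Hansen (2006).
Enumeration of all the extreme equilibria in game theory: bimatrix
and polymatrix games.
\emph{Journal of Optimization Theory and Applications} 129, 349--372.

\bibitem[Avis et al.(2010)]{ARSvS}
Avis, D., G. D. Rosenberg, R. Savani, and B. von Stengel (2010).
Enumeration of Nash equilibria for two-player games.
\emph{Economic Theory} 42, 9--37.

\bibitem[Bass(1992)]{Bass}
Bass, H. (1992).
The Ihara--Selberg zeta function of a tree lattice.
\emph{International Journal of Mathematics} 3, 717--797.

\bibitem[Bollob\'as(1980)]{Bollobas}
Bollob\'as, B. (1980).
A probabilistic proof of an asymptotic formula for the number of
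labelled regular graphs.
\emph{European Journal of Combinatorics} 1, 311--316.

\bibitem[Cornelissen and Kool(2015)]{CK}
Cornelissen, G. and J. Kool (2015).
Edge reconstruction of the Ihara zeta function.
With an appendix by D. McDonald. arXiv:1507.03411.

\bibitem[Datta(2006)]{Datta}
Datta, R. S. (2006).
Polynomial graphs with applications to graphical games,
extensive-form games, and games with emergent node tree structures.
arXiv:math/0612463.

\bibitem[Eaves(1973)]{Eaves}
Eaves, B. C. (1973).
Polymatrix games with joint constraints.
\emph{SIAM Journal on Applied Mathematics} 24, 418--423.

\bibitem[Fiedler and Markham(1986)]{FM}
Fiedler, M. and T. L. Markham (1986).
Completing a matrix when certain entries of its inverse are specified.
\emph{Linear Algebra and its Applications} 74, 225--237.

\bibitem[Harris(1960)]{Harris}
Harris, T. E. (1960).
A lower bound for the critical probability in a certain percolation
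process.
\emph{Proceedings of the Cambridge Philosophical Society} 56, 13--20.

\bibitem[Hashimoto(1989)]{Hashimoto}
Hashimoto, K. (1989).
Zeta functions of finite graphs and representations of $p$-adic groups.
\emph{Advanced Studies in Pure Mathematics} 15, 211--280.

\bibitem[Hertling and Vuji\'c(2024)]{HV}
Hertling, C. and M. Vuji\'c (2024).
Maximal number of mixed Nash equilibria in generic games where each
player has two pure strategies. arXiv preprint.

\bibitem[Hoeffding(1963)]{Hoeffding}
Hoeffding, W. (1963).
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association} 58, 13--30.

\bibitem[Howson(1972)]{Howson}
Howson, J. T., Jr. (1972).
Equilibria of polymatrix games.
\emph{Management Science} 18, 312--318.

\bibitem[Hu et al.(2026)]{HWW}
Hu, H., J. Wang, and M. Wang (2026).
Algebraic degree of network games: balanced factors and strategy
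scaling. arXiv:2604.17741.

\bibitem[Ickstadt et al.(2025)]{ITvS}
Ickstadt, C., T. Theobald, and B. von Stengel (2025).
A stable-set bound and maximal numbers of Nash equilibria in
bimatrix games.
\emph{Mathematics of Operations Research}, doi:10.1287/moor.2024.0809.

\bibitem[Janovskaja(1968)]{Jan}
Janovskaja, E. B. (1968).
Equilibrium points in polymatrix games (in Russian).
\emph{Litovskii Matematicheskii Sbornik} 8, 381--384.

\bibitem[Kayser et al.(2026)]{KKV}
Kayser, L., J. Kocutar, and M. Verdonck (2026).
Nash discriminants and the maximum number of Nash equilibria of
binary games. arXiv:2612.50105.

\bibitem[Keiding(1997)]{Keiding}
Keiding, H. (1997).
On the maximal number of Nash equilibria in an $n\times n$ bimatrix
game.
\emph{Games and Economic Behavior} 21, 148--160.

\bibitem[McKelvey and McLennan(1997)]{MM}
McKelvey, R. D. and A. McLennan (1997).
The maximal number of regular totally mixed Nash equilibria.
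\emph{Journal of Economic Theory} 72, 411--425.

\bibitem[McLennan and Park(1999)]{MP}
McLennan, A. and I.-U. Park (1999).
Generic $4\times4$ two person games have at most 15 Nash equilibria.
\emph{Games and Economic Behavior} 26, 111--130.

\bibitem[McMullen(1970)]{McMullen}
McMullen, P. (1970).
The maximum numbers of faces of a convex polytope.
\emph{Mathematika} 17, 179--184.

\bibitem[Nash(1951)]{Nash}
Nash, J. (1951).
Non-cooperative games.
\emph{Annals of Mathematics} 54, 286--295.

\bibitem[Quint and Shubik(1997)]{QS}
Quint, T. and M. Shubik (1997).
A theorem on the number of Nash equilibria in a bimatrix game.
\emph{International Journal of Game Theory} 26, 353--359.

\bibitem[Veinott(1968)]{Veinott}
Veinott, A. F., Jr. (1968).
Extreme points of Leontief substitution systems.
\emph{Linear Algebra and its Applications} 1, 181--194.

\bibitem[Vidunas(2017)]{Vidunas}
Vidunas, R. (2017).
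Counting derangements and Nash equilibria.
\emph{Annals of Combinatorics} 21, 131--152.

\bibitem[von Stengel(1999)]{vS}
von Stengel, B. (1999).
New maximal numbers of equilibria in bimatrix games.
\emph{Discrete and Computational Geometry} 21, 557--568.

\end{thebibliography}
\end{document}
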